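\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[A short proof for area-preserving maps under coupled flow]{A short proof of convergence for area-preserving maps under mean curvature flow coupled with Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let two compact Riemann surfaces of equal average curvature move by the normalized Ricci flow, and let the graph of an area-preserving map between them move by mean curvature. Extending work of Wang and Smoczyk, P.-H.~Lee proved that no singularity forms and that the graph converges exponentially to a minimal Lagrangian graph. We give a short proof of this theorem. One differential inequality for Wang's integral $\int|H|^2/\eta$ and one blow-up argument exclude singularities at both finite and infinite time, for every sign of the curvature. The proof uses no Gaussian densities, no $\epsilon$-regularity theorem, and no spectral analysis of the Jacobi operator.
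\end{abstract}
\maketitle

\section{Introduction}
\label{section:introduction}

Consider closed, connected Riemann surfaces $(\Sigma,g_0)$ and $(\tilde\Sigma,\tilde g_0)$ whose scalar curvatures both have average $2\kappa$. Writing $K$ and $\tilde K$ for the Gauss curvatures, we let the metrics follow the normalized Ricci flow
\begin{equation}
\label{equation:RF}
\partial_tg=(\kappa-K)g,\qquad\partial_t\tilde g=(\kappa-\tilde K)\tilde g.
\end{equation}
By theorems of Hamilton \cite{Ham88} and Chow \cite{Cho91}, this flow is defined for all $t\ge0$, preserves the total areas, and tends to metrics $g_\infty$ and $\tilde g_\infty$ of constant Gauss curvature $\kappa$. The convergence is exponential. In terms of the product metrics $G_t=g_t\oplus\tilde g_t$ on $M=\Sigma\times\tilde\Sigma$, there is $\delta>0$ such that
\begin{equation}
\label{equation:G.convergence}
\|G_t-G_\infty\|_{C^m}+\|\partial_tG_t\|_{C^m}\le C_me^{-\delta t}\qquad\text{for all }m\ge0.
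\end{equation}

Denote the area forms of the factors by $\omega_t$ and $\tilde\omega_t$. A map $f:(\Sigma,g_t)\to(\tilde\Sigma,\tilde g_t)$ is \emph{area-preserving} if $f^*\tilde\omega_t=\omega_t$, that is, if its graph is Lagrangian for the K\"ahler form $\omega_t-\tilde\omega_t$. Given such a map $f_0$ at time $0$, let $F:\Sigma\times[0,T)\to M$ be the maximal solution of
\begin{equation}
\label{equation:MCF}
\partial_tF=H,\qquad F_0(x)=(x,f_0(x)),
\end{equation}
where $H$ is the mean curvature vector of $\Gamma_t=F_t(\Sigma)$ in $(M,G_t)$. Smoczyk \cite{Smo99} showed that $\Gamma_t$ stays Lagrangian for $\omega_t-\tilde\omega_t$; see also \cite[Section~4]{HL11}. Our purpose is to give a short proof of the following theorem of Lee.

\begin{theorem}[{\cite[Theorem~1.1]{Lee26}}]
\label{theorem:main}
For every area-preserving map $f_0$, the coupled flow \eqref{equation:RF}, \eqref{equation:MCF} has the following properties.
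\begin{enumerate}[(i)]
\item $T=\infty$, and each $\Gamma_t$ is the graph of an area-preserving map $f_t:(\Sigma,g_t)\to(\tilde\Sigma,\tilde g_t)$.
\item As $t\to\infty$, the surfaces $\Gamma_t$ converge smoothly and exponentially to a minimal surface $\Gamma_\infty$ in $(M,G_\infty)$, which is the graph of an area-preserving map $f_\infty:(\Sigma,g_\infty)\to(\tilde\Sigma,\tilde g_\infty)$.
\item The surface $\Gamma_\infty$ is totally geodesic when $\kappa\ge0$, and the map $f_\infty$ is an isometry when $\kappa>0$.
\end{enumerate}
\end{theorem}

For metrics of constant curvature, long-time existence and smooth convergence are due to Wang \cite{Wan01b,Wan08} and, for $\kappa\le0$ under a condition on the Lagrangian angle, to Smoczyk \cite{Smo02}. The coupled flow was studied for symplectic surfaces in \cite{HL11,HLZ18}. The proof in \cite{Lee26} has three stages. Long-time existence is obtained as in \cite{Wan01a}, from a Nash embedding, Huisken's monotonicity formula \cite{Hui90}, and White's regularity theorem \cite{Whi05}. A time-independent curvature bound is then proved by a different method for each sign of $\kappa$: the maximum principle, Ilmanen's $\epsilon$-regularity theorem \cite{Ilm95}, and a blow-up combined with area growth and parabolicity. Finally, exponential convergence comes from an analysis of the low eigenforms of the Hodge Laplacian on $\Gamma_t$.

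Here the order is reversed: the decay estimate comes first, and all regularity is deduced afterwards in one step. Section~\ref{section:preliminaries} recalls the evolution equations and the function $\eta$, which is twice the Jacobian of the projection $\Gamma_t\to\Sigma$. Section~\ref{section:integral} estimates $\int|H|^2/\eta$ without assuming any bound on the second fundamental form $A$. Section~\ref{section:A.bound} bounds $A$ on all of $[0,T)$. Section~\ref{section:convergence} concludes the proof.

Two observations shorten the argument. First, the evolution of $\int|H|^2/\eta$ contains a negative gradient term, which is discarded in \cite{Wan08,Lee26}. Its integral in time is scale-invariant, and this forces a blow-up limit at a finite time to be minimal, just like one at infinite time. Second, for $\kappa\ge0$ the area of $\Gamma_t$ converges exponentially for elementary reasons, and this yields the decay of $H$. We make no attempt to recover the explicit rate of \cite[Remark~6.3]{Lee26}, which is not part of Theorem~\ref{theorem:main}.

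The other ingredients are borrowed. The function $\eta$, the integral $\int|H|^2/\eta$, and the idea of blowing up at infinite time to a minimal surface are Wang's \cite{Wan01a,Wan01b,Wan08}. From \cite{Lee26} we take the control of the Ricci flow errors by Gauss--Bonnet and Hamilton's decay rate, and the proof that the limit is a graph. The use of a finite scale-invariant integral to constrain a blow-up is a familiar device; see, for example, \cite{XYZ09}. The Bernstein-type lemma in Section~\ref{section:A.bound} is proved by the classical method of Osserman and Chern \cite{Oss59,CO67}.

{\it Conventions}. The letters $C$ and $\delta$ denote positive constants determined by $G_0$ and $F_0$, and $C_m$ may also depend on $m$. From line to line, $C$ may increase and $\delta$ may decrease. We write $O(u)$ for a quantity of absolute value at most $Cu$.

\section{Preliminaries}
\label{section:preliminaries}

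\subsection{Notation and the area}

Let $\gamma_t=F_t^*G_t$ be the induced metric, $(e_1,e_2)$ an oriented orthonormal frame of $T\Gamma_t$, and $a(t)$ the area of $\Gamma_t$. On normal fields, $\nabla$ is the normal connection. We measure the distance of the factors from constant curvature by
\[
\epsilon(t)=\max_\Sigma\bigl(|K-\kappa|+|\nabla K|\bigr)+\max_{\tilde\Sigma}\bigl(|\tilde K-\kappa|+|\nabla\tilde K|\bigr)\le Ce^{-\delta t}.
\]
The induced metric and its area form satisfy
\begin{equation}
\label{equation:metric}
\partial_t\gamma=-2\langle H,A\rangle+F^*(\partial_tG),\qquad
\partial_t\,d\mathrm{area}=\bigl(-|H|^2+O(\epsilon)\bigr)\,d\mathrm{area}.
\end{equation}
Since $\epsilon$ is integrable on $[0,\infty)$, it follows that
\begin{equation}
\label{equation:area}
a(t)\le C,\qquad a'(t)=-\int_{\Gamma_t}|H|^2+O(e^{-\delta t}).
\end{equation}

\subsection{The function $\eta$}

Following \cite{Wan01a}, set
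\[
\eta=(\omega_t+\tilde\omega_t)(e_1,e_2)=2\omega_t(e_1,e_2)=2\tilde\omega_t(e_1,e_2)\in[-1,1].
\]
The three expressions agree because $\Gamma_t$ is Lagrangian. By Stokes' theorem,
\begin{equation}
\label{equation:eta.integral}
\int_{\Gamma_t}\eta=2\,\mathrm{area}(\Sigma,g_t)=2\,\mathrm{area}(\Sigma,g_0).
\end{equation}
On the graph of an area-preserving map with singular values $\sigma$ and $\sigma^{-1}$,
\begin{equation}
\label{equation:eta.singular}
\eta=\frac2{\sigma+\sigma^{-1}}.
\end{equation}
In particular, the projection identifies the induced metric of such a graph with a metric on $\Sigma$ lying between $g_t$ and $4\eta^{-2}g_t$.

For a Lagrangian solution of the coupled flow, the evolution equation of the K\"ahler angle \cite[(2.12)]{HLZ18} (see \cite{Wan01b} for constant curvature) takes the form
\begin{equation}
\label{equation:eta}
(\partial_t-\Delta)\eta=(2|A|^2-|H|^2)\eta+\tfrac12(K+\tilde K)\,\eta(1-\eta^2).
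\end{equation}

\begin{lemma}
\label{lem:eta}
For $t\in[0,T)$, the surface $\Gamma_t$ is the graph of an area-preserving map $f_t$, and
\begin{gather}
\label{equation:eta.bound}
\eta>0,\qquad\eta^{-2}-1\le Ce^{-2\kappa t},\\
\label{equation:epsilon}
\epsilon(t)\le Ce^{-\delta t}\sqrt\eta.
\end{gather}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{equation:eta} is a multiple of $\eta$, so the maximum principle preserves the condition $\eta>0$. Hence the composition of $F_t$ with the projection to $\Sigma$ is a local diffeomorphism homotopic to the identity, and therefore a diffeomorphism. Thus $\Gamma_t$ is a Lagrangian graph.

Since $|H|^2\le2|A|^2$, equation \eqref{equation:eta} shows that $v=\eta^{-2}-1\ge0$ satisfies
\[
(\partial_t-\Delta)v\le-(K+\tilde K)v\le(-2\kappa+\epsilon)v.
\]
The maximum principle now gives \eqref{equation:eta.bound}.

If $\kappa\ge0$, then $\eta\ge C^{-1}$ and \eqref{equation:epsilon} is clear. If $\kappa<0$, we use Hamilton's estimate $|K-\kappa|\le Ce^{\kappa t}$. (In \cite{Ham88} and \cite[Chapter~5]{CK04} it reads $|R-r|\le Ce^{rs}$, where $R=2K$, $r=2\kappa$, and $s=t/2$.) Interpolation and \eqref{equation:G.convergence} give
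\[
\|\nabla K\|_{L^\infty}^2\le C\|K-\kappa\|_{L^\infty}\|\nabla^2K\|_{L^\infty}\le Ce^{(\kappa-\delta)t},
\]
and the same holds for $\tilde K$. So $\epsilon\le Ce^{(\kappa-\delta)t/2}$, whereas $\eta\ge C^{-1}e^{\kappa t}$ by \eqref{equation:eta.bound}.
\end{proof}

\subsection{The Gauss equation and the evolution of $H$}

The plane $T\Gamma_t$ has ambient sectional curvature
\[
\overline K=K\,\omega_t(e_1,e_2)^2+\tilde K\,\tilde\omega_t(e_1,e_2)^2=\tfrac14(K+\tilde K)\eta^2.
\]
The Gauss curvature of $\Gamma_t$ is $\overline K+\frac12(|H|^2-|A|^2)$, so by Gauss--Bonnet,
\begin{equation}
\label{equation:GB}
\int_{\Gamma_t}|A|^2=\int_{\Gamma_t}|H|^2+\frac12\int_{\Gamma_t}(K+\tilde K)\eta^2-4\pi\chi(\Sigma).
\end{equation}

For mean curvature flow in a fixed ambient metric with curvature tensor $R$, one has the standard formula (see, e.g., \cite{Smo11})
\[
(\partial_t-\Delta)|H|^2=-2|\nabla H|^2+2|\langle H,A\rangle|^2+2\sum_i\langle R(H,e_i)e_i,H\rangle.
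\]
The normal plane is the image of $T\Gamma_t$ under the complex structure of $\omega_t-\tilde\omega_t$, so it too has sectional curvature $\overline K$. The last sum therefore equals
\[
\operatorname{Ric}(H,H)-\overline K|H|^2=\bigl(\kappa-\tfrac12\kappa\eta^2+O(\epsilon)\bigr)|H|^2.
\]
In the coupled flow we must add the variation of $|H|^2$ with the immersion held fixed. The ambient metric and its Christoffel symbols change at rate $O(\epsilon)$, so this variation is $O(\epsilon(1+|A|)|H|)$. Altogether,
\begin{equation}
\label{equation:H}
\begin{split}
(\partial_t-\Delta)|H|^2={}&-2|\nabla H|^2+2|\langle H,A\rangle|^2+\kappa(2-\eta^2)|H|^2\\
&+O\bigl(\epsilon(1+|A|)|H|\bigr).
\end{split}
\end{equation}

\subsection{Continuation and blow-up}
\label{subsection:standard}

We use two standard consequences of the derivative estimates for $A$ and the Arzel\`a--Ascoli theorem. Neither depends on the Lagrangian or graphical condition. For a fixed ambient metric, see \cite[Section~2]{CH10}. The motion of $G_t$ adds only lower-order terms to the equations for $\nabla^mA$ (cf.\ \cite[Section~3]{HL11}), and their coefficients are uniformly bounded by \eqref{equation:G.convergence}.

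\begin{enumerate}[(a)]
\item If $|A|$ is bounded on $\Sigma\times[0,T)$, then so is each $|\nabla^mA|$, and $T=\infty$.

\item If $|A|$ is unbounded, choose $(p_k,t_k)$ with $t_k\to T$ and
\[
\lambda_k=|A|(p_k,t_k)=\max_{\Sigma\times[0,t_k]}|A|\to\infty.
\]
Multiply lengths by $\lambda_k$, use the time variable $s=\lambda_k^2(t-t_k)$, and take $p_k$ as base point. Then a subsequence converges, smoothly on compact sets, to a mean curvature flow $(L_s)_{s\le0}$ of complete, connected, immersed surfaces in $\mathbb R^4$, with $|A|=1$ at the base point of $L_0$.
\end{enumerate}

In (b) we use oriented normal coordinates $(x_1,x_2)$ and $(y_1,y_2)$ on the two factors. The rescaled forms $\omega_t$ and $\tilde\omega_t$ then converge to $dx_1\wedge dx_2$ and $dy_1\wedge dy_2$.

\section{Decay of $\int|H|^2/\eta$}
\label{section:integral}

Define
\[
I(t)=\int_{\Gamma_t}\frac{|H|^2}\eta\ge\int_{\Gamma_t}|H|^2,\qquad
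D(t)=\int_{\Gamma_t}\eta\,\Bigl|\nabla\frac H\eta\Bigr|^2.
\]
Both $I(t)$ and $D(t)\,dt$ are invariant under parabolic rescaling.

\begin{proposition}
\label{proposition:integral}
\begin{enumerate}[(i)]
\item If $T<\infty$, then $I$ is bounded and $\int_0^TD(t)\,dt<\infty$.
\item If $T=\infty$, then $I(t)\le Ce^{-\delta t}$.
\end{enumerate}
\end{proposition}

The proof rests on Wang's computation \cite[Lemma~3.1]{Wan08}, with the gradient term retained. This suffices unless $T=\infty$ and $\kappa\ge0$, where we also need the rate at which the area converges.

\subsection{The differential inequality}

\begin{lemma}
\label{lem:I}
On $[0,T)$ we have
\begin{equation}
\label{equation:I}
I'+2D\le\kappa I+Ce^{-\delta t}(1+I).
\end{equation}
\end{lemma}

\begin{proof}
We compute $(\partial_t-\Delta)(|H|^2/\eta)$ from \eqref{equation:eta} and \eqref{equation:H}. The gradient terms form a square:
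\[
-2\frac{|\nabla H|^2}\eta+2\frac{\langle\nabla|H|^2,\nabla\eta\rangle}{\eta^2}-2\frac{|H|^2|\nabla\eta|^2}{\eta^3}
=-2\eta\Bigl|\nabla\frac H\eta\Bigr|^2.
\]
The quartic terms are $\eta^{-1}(2|\langle H,A\rangle|^2-2|A|^2|H|^2+|H|^4)\le\eta^{-1}|H|^4$. The ambient curvature contributes $\kappa(2-\eta^2)-\kappa(1-\eta^2)+O(\epsilon)=\kappa+O(\epsilon)$ times $|H|^2/\eta$. Hence
\[
(\partial_t-\Delta)\frac{|H|^2}\eta+2\eta\Bigl|\nabla\frac H\eta\Bigr|^2
\le\frac{|H|^4+\kappa|H|^2+C\epsilon(1+|A|)|H|}\eta.
\]
On integration, the term $|H|^4/\eta$ cancels against the variation \eqref{equation:metric} of the area form, leaving
\[
I'+2D\le\kappa I+C\int_{\Gamma_t}\frac{\epsilon(1+|A|)|H|}\eta.
\]
By \eqref{equation:epsilon}, the last integrand is at most $Ce^{-\delta t}(1+|A|^2+|H|^2/\eta)$. By \eqref{equation:area} and \eqref{equation:GB}, $\int_{\Gamma_t}(1+|A|^2)\le C+I$.
\end{proof}

\subsection{The area when $\kappa\ge0$}

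\begin{lemma}
\label{lem:area}
If $\kappa\ge0$ and $T=\infty$, then $|a(t)-a_\infty|\le Ce^{-\delta t}$ for some constant $a_\infty$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\kappa>0$.} By \eqref{equation:eta.integral}, \eqref{equation:eta.bound}, and \eqref{equation:area},
\[
0\le a(t)-2\,\mathrm{area}(\Sigma,g_0)=\int_{\Gamma_t}(1-\eta)\le Ce^{-2\kappa t}.
\]

\emph{Case 2: $\kappa=0$.} Now $(M,G_\infty)$ is a flat torus, so $\tau=e_1\wedge e_2$ may be viewed as a map from $\Gamma_t$ to the Euclidean space $\Lambda^2\mathbb R^4$. Its covariant derivative with respect to $G_t$ in the direction $e_i$ is $A(e_i,e_1)\wedge e_2+e_1\wedge A(e_i,e_2)$. So by \eqref{equation:G.convergence}, in the Euclidean norm,
\[
|\tau|=1+O(e^{-\delta t}),\qquad|d\tau|\le C|A|+Ce^{-\delta t}.
\]
The vector $Z=\int_{\Gamma_t}\tau$ is independent of $t$, because its components are the integrals over $\Gamma_t$ of constant, hence closed, $2$-forms. We take $a_\infty=|Z|$. The triangle inequality gives $a-a_\infty\ge-Ce^{-\delta t}$.

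For the upper bound, note that $\eta\ge C^{-1}$. The induced metrics are thus uniformly equivalent to $g_\infty$, and the Poincar\'e inequality holds on $\Gamma_t$ with a uniform constant. Since $Z/a$ is the mean value of $\tau$,
\begin{align*}
a-\frac{|Z|^2}a
&\le\int_{\Gamma_t}\Bigl|\tau-\frac Za\Bigr|^2+Ce^{-\delta t}\\
&\le C\int_{\Gamma_t}|A|^2+Ce^{-\delta t}
\le C\int_{\Gamma_t}|H|^2+Ce^{-\delta t},
\end{align*}
where the last step is \eqref{equation:GB} with $\chi(\Sigma)=0$. If $a\ge|Z|$, the left-hand side is at least $a-|Z|$. Therefore
\[
a-a_\infty\le C\int_{\Gamma_t}|H|^2+Ce^{-\delta t},
\]
an inequality that is trivial if $a<|Z|$. Combining it with \eqref{equation:area}, we obtain
\[
(a-a_\infty)'\le-C^{-1}(a-a_\infty)+Ce^{-\delta t},
\]
and hence $a-a_\infty\le Ce^{-\delta t}$.
\end{proof}

\subsection{Proof of Proposition~\ref{proposition:integral}}

If $T<\infty$, then \eqref{equation:I} and Gronwall's inequality bound $I$, and integrating \eqref{equation:I} bounds $\int_0^TD$. This proves (i).

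Let $T=\infty$. If $\kappa<0$, then \eqref{equation:I} gives $I'\le\frac\kappa2I+Ce^{-\delta t}$ for large $t$, and (ii) follows. If $\kappa\ge0$, it gives $I'\le CI+Ce^{-\delta t}$, so that $I(t)\le CI(s)+Ce^{-\delta t}$ for $t\ge1$ and $s\in[t-1,t]$. We average over $s$ and use $\eta\ge C^{-1}$ and \eqref{equation:area}:
\[
I(t)\le C\int_{t-1}^t\int_{\Gamma_s}|H|^2\,ds+Ce^{-\delta t}
\le C\bigl(a(t-1)-a(t)\bigr)+Ce^{-\delta t}.
\]
Now (ii) follows from Lemma~\ref{lem:area}.\qed

\section{Long-time existence and uniform curvature bounds}
\label{section:A.bound}

\begin{proposition}
\label{proposition:A.bound}
We have $T=\infty$, and $|\nabla^mA|\le C_m$ on $\Sigma\times[0,\infty)$ for every $m\ge0$.
\end{proposition}

We will see that Proposition~\ref{proposition:integral} makes any blow-up limit minimal, and that such a limit must be a plane.

\subsection{A Bernstein-type lemma}

For entire graphs, the next statement is Ni's theorem \cite{Ni02}. The version below allows the Jacobians to vanish, which we need when $\kappa<0$.

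\begin{lemma}
\label{lem:Bernstein}
Let $L$ be a complete, connected, oriented minimal surface immersed in $\mathbb R^4$. If $dx_1\wedge dx_2=dy_1\wedge dy_2\ge0$ on $L$, then $L$ is totally geodesic.
\end{lemma}

\begin{proof}
The functions $z=x_1+ix_2$ and $w=y_1+iy_2$ are harmonic on the Riemann surface $L$, so
\[
\alpha_1=\partial z,\qquad\beta_1=\partial\bar z,\qquad\alpha_2=\partial w,\qquad\beta_2=\partial\bar w
\]
are holomorphic $1$-forms. The conformality of the immersion and the hypothesis on the Jacobians read
\[
\alpha_1\beta_1+\alpha_2\beta_2=0,\qquad|\alpha_1|^2-|\beta_1|^2=|\alpha_2|^2-|\beta_2|^2\ge0.
\]
The first identity gives $|\alpha_1||\beta_1|=|\alpha_2||\beta_2|$, and together with the second,
\[
|\alpha_1|=|\alpha_2|\ge|\beta_1|=|\beta_2|.
\]
The induced metric $\sum_j(|\alpha_j|^2+|\beta_j|^2)$ is thus at most $4|\alpha_1|^2$. It follows that $\alpha_1$ has no zeros and that $|\alpha_1|^2$ is a complete flat conformal metric on $L$. So the universal cover of $L$ is biholomorphic to $\mathbb C$. By Liouville's theorem, the bounded holomorphic functions $\alpha_2/\alpha_1$, $\beta_1/\alpha_1$, and $\beta_2/\alpha_1$ are constant. These ratios determine the tangent plane, which is therefore constant.
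\end{proof}

\subsection{Proof of Proposition~\ref{proposition:A.bound}}

By (a) in Subsection~\ref{subsection:standard}, it is enough to bound $|A|$ on $\Sigma\times[0,T)$. Suppose that $|A|$ is unbounded, and let $(L_s)_{s\le0}$ be the limit in (b). The scale-invariant function $\eta$ converges smoothly to a limit, still denoted by $\eta$, and
\[
dx_1\wedge dx_2=dy_1\wedge dy_2=\tfrac12\eta\,d\mathrm{area}\ge0\qquad\text{on }L_s.
\]
We claim that $L_0$ is minimal.

\emph{Case 1: $T=\infty$.} By scale invariance and Proposition~\ref{proposition:integral}(ii),
\[
\int_{L_0}|H|^2\le\liminf_{k\to\infty}I(t_k)=0.
\]

\emph{Case 2: $T<\infty$.} By \eqref{equation:eta.bound}, there is $c>0$ with $\eta\ge c$ on $\Sigma\times[0,T)$, and hence on every $L_s$. Since $D$ is integrable on $[0,T)$ and $\lambda_k\to\infty$,
\[
\int_{-1}^0\int_{L_s}\eta\,\Bigl|\nabla\frac H\eta\Bigr|^2ds
\le\liminf_{k\to\infty}\int_{t_k-\lambda_k^{-2}}^{t_k}D(t)\,dt=0.
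\]
The limit flow is smooth up to $s=0$, so $H/\eta$ is a parallel normal field on $L_0$. Let $b$ be its constant length. Then
\[
2b^2\int_{L_0}dx_1\wedge dx_2=\int_{L_0}\frac{|H|^2}\eta\le\sup_{[0,T)}I<\infty.
\]
On the other hand, the projection of $L_0$ to the $(x_1,x_2)$-plane has singular values at most $1$ and Jacobian at least $c/2$. Both singular values are thus at least $c/2$. As $L_0$ is complete, the projection is a covering of $\mathbb R^2$, and $\int_{L_0}dx_1\wedge dx_2=\infty$. Hence $b=0$.

This proves the claim. By Lemma~\ref{lem:Bernstein}, $A\equiv0$ on $L_0$, which is impossible because $|A|=1$ at the base point.\qed

\section{Exponential convergence}
\label{section:convergence}

\begin{proposition}
\label{proposition:convergence}
The maps $F_t$ converge exponentially, in every $C^m$ norm, to a minimal immersion $F_\infty:\Sigma\to(M,G_\infty)$ that is Lagrangian for $\omega_\infty-\tilde\omega_\infty$.
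\end{proposition}

\subsection{Proof of Proposition~\ref{proposition:convergence}}

By Proposition~\ref{proposition:A.bound}, each point of $\Gamma_t$ has a neighborhood of uniform size that is a graph over the tangent plane, with uniform bounds on all derivatives. The Gagliardo--Nirenberg inequalities therefore hold on $\Gamma_t$ with constants independent of $t$. With Proposition~\ref{proposition:integral}(ii), they give
\begin{equation}
\label{equation:H.decay}
\|\nabla^mH\|_{L^\infty}\le C_m\|H\|_{L^2}^{1/2}\|H\|_{C^{2m+1}}^{1/2}\le C_me^{-\delta t}\qquad\text{for all }m\ge0.
\end{equation}
By \eqref{equation:metric}, \eqref{equation:G.convergence}, and the bounds on $\nabla^mA$, the tensor $\partial_t\gamma$ and all its covariant derivatives decay exponentially as well. Integrating in time as in \cite[Sections~14 and~17]{Ham82}, we find that the metrics $\gamma_t$ are uniformly equivalent and converge smoothly to a Riemannian metric $\gamma_\infty$. Consequently, with respect to fixed coordinate charts, $F_t$ is bounded in every $C^m$, and \eqref{equation:H.decay} shows that $\partial_tF=H$ decays exponentially in every $C^m$. So $F_t$ converges exponentially to a smooth map $F_\infty$, which is an immersion since $F_\infty^*G_\infty=\gamma_\infty$. It is minimal by \eqref{equation:H.decay}, and the Lagrangian condition passes to the limit.\qed

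\subsection{Proof of Theorem~\ref{theorem:main}}

Part (i) is contained in Lemma~\ref{lem:eta} and Proposition~\ref{proposition:A.bound}.

The immersion $F_\infty$ is a stationary Lagrangian solution of the coupled flow. By \eqref{equation:eta}, its function $\eta\in[0,1]$ satisfies
\begin{equation}
\label{equation:eta.limit}
-\Delta\eta=2|A|^2\eta+\kappa\eta(1-\eta^2).
\end{equation}
By \eqref{equation:eta.integral}, $\eta$ does not vanish identically, so $\eta>0$ by the strong maximum principle. As in Lemma~\ref{lem:eta}, $\Gamma_\infty=F_\infty(\Sigma)$ is then the graph of an area-preserving map $f_\infty$. Together with Proposition~\ref{proposition:convergence}, this proves (ii).

Finally, let $\kappa\ge0$. Both terms on the right of \eqref{equation:eta.limit} are non-negative, and their sum has integral zero, so both vanish. Thus $A\equiv0$. If $\kappa>0$, then also $\eta\equiv1$. By \eqref{equation:eta.singular}, $f_\infty$ is then a local isometry between two spheres, and hence an isometry. This proves (iii).\qed

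\end{document}
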